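\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CA}{\overline{\mathcal{C}(A)}}

\begin{document}

\title{Small subgroups and cellular generators\\ of classes of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Flores and Rodr\'{\i}guez proved that the closure of a group $A$ under direct limits and extensions is the closure of another group under direct limits alone. We give a short elementary proof. The construction of a group from $A$ is recorded in a tree, and a single closing-off argument shrinks all the groups in the tree at once to subgroups of cardinality at most $\max(|A|,\aleph_0)$.
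\end{abstract}

\section{Introduction}

Many classes of groups are described by giving one group and a list of operations to be applied to it. One may then ask whether some operation can be removed from the list, at the price of enlarging the generator. For spaces, Chach\'olski, Parent and Stanley \cite{CPS04} showed that extensions by fibrations can be removed in this way when pointed homotopy colimits are available.

This note concerns the same question for groups. Write $\C(A)$ for the closure of a group $A$ under direct limits, and $\CA$ for its closure under direct limits and extensions. The members of the second class are called $A$-\emph{acyclic}. After the special cases considered by Berrick--Casacuberta \cite{BC99} and Rodr\'{\i}guez--Scherer \cite{RS01}, the question was settled by Flores and Rodr\'{\i}guez \cite[Theorem 3.12]{FR21}. Our purpose is to give a simpler proof of their theorem, in the following form.

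\vspace{.4cm}

\noindent
\textbf{Theorem \ref{main}.} {\it Let $A$ be a group and $\kappa\geq |A|$ an infinite cardinal. Let $B$ be the free product of the $A$-acyclic groups of cardinality at most $\kappa$, one from each isomorphism class. Then $\CA=\C(B)$.}

\vspace{.4cm}

The proof in \cite{FR21}, modelled on \cite{CPS04}, goes through an auxiliary class $\C[\lambda]$ defined by a factorization property for homomorphisms from small groups. An infinite iteration and a retract argument turn this property into a statement about subgroups. Closure of $\C[\lambda]$ under direct limits is then obtained from a study of chains and push-outs. Closure under extensions, the hardest step, takes a pull-back followed by a second infinite iteration, in which push-outs alternate with normal closures until an exact sequence of small groups of the class appears in the limit.

We use no auxiliary class of this kind, and do not treat the operations one after another. Instead we fix the whole construction of an $A$-acyclic group, and intersect every group occurring in it with one small group $M$. Freeness of a product, injectivity of a map and commutativity of a diagram all pass to subgroups. What remains to be preserved is the existence of certain elements, such as preimages, and we simply put those elements in $M$. The intersections then form a construction of the same shape, whose outcome is a small $A$-acyclic subgroup. Extensions become a one-line case, and the only input is the elementary description of direct limits recalled in Section \ref{background}.

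The generator $B$, and the plan of writing a group as a directed union of small $A$-acyclic subgroups, are taken from \cite{FR21}. What is new is the proof that enough such subgroups exist. Closing a set under a choice of witnesses is the classical argument behind the downward L\"owenheim--Skolem theorem. In the language of elementary submodels, it was applied to definable classes by Bagaria, Casacuberta, Mathias and Rosick\'y \cite{BCMR15}, and to classes of modules by Cox \cite{Cox24}. Closest to our argument are the facts that intersecting with such a submodel respects quotients of modules \cite[Section 2.1]{Cox24} and colimits (Cox, Kamsma and Rosick\'y \cite[Section 2.2]{CKR26}). We need none of these results, and no logic, since for groups the witnesses can be listed by hand.

Section \ref{generating} contains the proof. Section \ref{consequences} recovers the co-reflectivity of $\CA$ and discusses the cardinal $\kappa$. We work in ZFC, and classes of groups are always closed under isomorphisms.

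\section{Background on direct limits}
\label{background}

As in \cite{FR21}, a \emph{direct limit} is the colimit of any small diagram of groups, not necessarily a directed one. Free products, coequalizers and directed unions are examples. We will use four standard facts.

\begin{enumerate}
\item[(a)] In a free product $\ast_i\, G_i$, distinct factors meet trivially, and subgroups $H_i\leq G_i$ generate their own free product $\ast_i\, H_i$. Both statements are read off from the normal form.

\item[(b)] A homomorphism $p:Y\to Q$ is a coequalizer of $u,v:Z\to Y$ if and only if $p$ is onto, $pu=pv$, and every $x\in\ker p$ can be written as
\begin{equation}
\label{kernel}
x=\prod_{i=1}^{n} y_i\bigl(u(z_i)v(z_i)^{-1}\bigr)^{\pm 1}y_i^{-1},
\qquad y_i\in Y,\ z_i\in Z.
\end{equation}

\item[(c)] The direct limit of a diagram $D$ is the coequalizer of two homomorphisms $\ast_{f:i\to j}\,D_i\rightrightarrows \ast_i\, D_i$ (the dual of \cite[V.2]{ML98}). Hence a class closed under free products and coequalizers is closed under direct limits.

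\item[(d)] A retract of a group $Y$ is the coequalizer of the identity of $Y$ and the associated idempotent, so it lies in $\C(Y)$. In particular, the trivial group is $A$-acyclic for every $A$.
\end{enumerate}

\section{Generating the acyclic class}
\label{generating}

Fix a group $A$ and an infinite cardinal $\kappa\geq |A|$. A set or a group is called \emph{small} if its cardinality is at most $\kappa$.

We begin by recording how a group is built from $A$. Our trees are rooted, every vertex is at finite distance from the root, and a vertex may have any set of children.

\begin{definition}
An \emph{$A$-tree} is a tree with no infinite branch, together with a group $G_t$ for every vertex $t$, where each vertex is assigned one of the following four types.
\begin{itemize}
\item \emph{Leaf}: $t$ has no children, and $G_t$ is trivial or isomorphic to $A$.

\item \emph{Free product}: there are homomorphisms $e_s:G_s\to G_t$, one for each child $s$ of $t$, which exhibit $G_t$ as the free product of the groups $G_s$.

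\item \emph{Coequalizer}: $t$ has two children $r$ and $s$, and there are homomorphisms $u,v:G_r\to G_s$ with coequalizer $p:G_s\to G_t$.

\item \emph{Extension}: $t$ has two children $r$ and $s$, and there is an exact sequence $1\to G_r\stackrel{e}{\to} G_t\stackrel{q}{\to} G_s\to 1$.
\end{itemize}
The homomorphisms $e_s,u,v,p,e,q$ are part of the data, and are called the \emph{structure maps}.
\end{definition}

\begin{lemma}
\label{trees}
A group is $A$-acyclic if and only if it is the group at the root of some $A$-tree.
\end{lemma}

\begin{proof}
If the group at a vertex is not $A$-acyclic, then the same is true of one of its children. Since there is no infinite branch, the group at the root is $A$-acyclic.

Conversely, $A$ is the group at the root of a tree with one vertex. Groups at roots are closed under free products, coequalizers and extensions, because disjoint copies of trees for the ingredients can be attached to a new root. By (c), they include all the $A$-acyclic groups.
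\end{proof}

The next proposition is the heart of the argument.

\begin{proposition}
\label{shrink}
Every small subset $X$ of an $A$-acyclic group $G$ is contained in a small $A$-acyclic subgroup of $G$.
\end{proposition}

\begin{proof}
Take an $A$-tree with $G$ at the root, and regard all its groups as subgroups of the direct product $\Gamma=\prod_t G_t$. For every vertex $t$ and every $x\neq 1$ in $G_t$, choose a set $W(x)\subseteq\Gamma$ of \emph{witnesses}, consisting of:
\begin{enumerate}
\item[(i)] the image of $x$ under each structure map with domain $G_t$, and one preimage of $x$ under each structure map whose image contains $x$;

\item[(ii)] all the elements of $G_t$, if $t$ is a leaf;

\item[(iii)] the elements $x_1,\dots,x_n$ in one expression $x=e_{s_1}(x_1)\cdots e_{s_n}(x_n)$, if $t$ is a free product;

\item[(iv)] the elements $y_i$ and $z_i$ in one expression (\ref{kernel}) for $x$, if the parent of $t$ is a coequalizer and $x$ lies in the kernel of its map $p$.
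\end{enumerate}
Item (i) contributes finitely many elements, since $t$ has at most one parent and $x$ lies in at most one factor of a free product. Hence $W(x)$ is small. For all other $x\in\Gamma$, put $W(x)=\emptyset$.

Let $M_0=\langle X\rangle$, and let $M_{n+1}$ be the subgroup of $\Gamma$ generated by $M_n$ and the witnesses of its elements. As $\kappa$ is infinite, $M=\bigcup_{n<\omega}M_n$ is a small subgroup, and it contains the witnesses of all its elements. Set $H_t=M\cap G_t$. By (i), every structure map $f:G_a\to G_b$ satisfies
\begin{equation}
\label{image}
f(H_a)=H_b\cap f(G_a).
\end{equation}
In particular the structure maps restrict to the groups $H_t$. We check that these groups again form an $A$-tree, each vertex $t$ keeping its type.
\begin{itemize}
\item \emph{Leaf.} By (ii), $H_t$ is trivial or equal to $G_t$.

\item \emph{Free product.} By (iii), the subgroups $e_s(H_s)$ generate $H_t$. By (a), $H_t$ is their free product.

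\item \emph{Coequalizer.} The map $p:H_s\to H_t$ is onto by (\ref{image}), and $pu=pv$ still holds. By (iv), every element of its kernel has the form (\ref{kernel}) with $y_i\in H_s$ and $z_i\in H_r$. So it is a coequalizer of $u,v:H_r\to H_s$, by (b).

\item \emph{Extension.} The map $e$ is still injective, and (\ref{image}) gives $e(H_r)=H_t\cap\ker q$ and $q(H_t)=H_s$.
\end{itemize}
By Lemma \ref{trees}, the group $M\cap G$ at the root is $A$-acyclic. It is small and contains $X$.
\end{proof}

The theorem now follows.

\begin{theorem}
\label{main}
Let $A$ be a group and $\kappa\geq |A|$ an infinite cardinal. Let $B$ be the free product of the $A$-acyclic groups of cardinality at most $\kappa$, one from each isomorphism class. Then $\CA=\C(B)$.
\end{theorem}

\begin{proof}
Up to isomorphism there is only a set of small groups, so $B$ is well defined. Being a free product of $A$-acyclic groups, it is $A$-acyclic, and therefore $\C(B)\subseteq\CA$.

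Now let $G$ be $A$-acyclic. Proposition \ref{shrink}, applied to single elements and to unions of two small subgroups, shows that $G$ is the directed union of its small $A$-acyclic subgroups. Each of them is isomorphic to a retract of $B$, so it lies in $\C(B)$ by (d). Hence $G\in\C(B)$.
\end{proof}

\section{The co-reflection and the cardinal bound}
\label{consequences}

For every group $B$, the inclusion of $\C(B)$ in the category of groups has a right adjoint, the $B$-cellular cover $C_B$ \cite[Section 3]{RS01}. Combining this with Theorem \ref{main} gives back the main application in \cite{FR21}.

\begin{corollary}
With $A$ and $B$ as in Theorem \ref{main}, the functor $C_B$ is a co-reflection of the category of groups onto $\CA$.
\end{corollary}

Flores and Rodr\'{\i}guez bound the factors of their generator by a regular limit cardinal, and they anticipate that a weaker assumption suffices. Theorem \ref{main} allows $\kappa=\max(|A|,\aleph_0)$. For instance, if $A$ is countable, then $B$ can be taken to be a free product of countable groups. We close by observing that neither of our two conditions on $\kappa$ can be dropped from Proposition \ref{shrink}.

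\begin{example}
If $A$ is finite and non-trivial, the $A$-acyclic group $A\ast A$ has elements of infinite order. So $\kappa$ has to be infinite.

Next let $A$ be an infinite simple group, and $H$ an $A$-acyclic group with $|H|<|A|$. The groups that admit only the trivial homomorphism to $H$ form a class which contains $A$ and is closed under direct limits and extensions. This class therefore contains $H$, so $H$ is trivial. Thus a non-trivial element of $A$ lies in no $A$-acyclic subgroup of cardinality less than $|A|$, and $\kappa\geq |A|$ is needed as well.
\end{example}

\end{document}
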